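\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\Oc}{\mathcal O_C}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TCm}{\mathrm{TC}^-}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Res}{\mathsf R}
\newcommand{\hH}{\widehat H}
\newcommand{\limone}{\operatorname{lim}^1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
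\newtheorem{motivation}[theorem]{Motivation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title{The contiguous range of $\RO(G)$-graded $\TR$ from a single map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sulyma's computation, in the contiguous range, of the
representation-graded $\TR$ of a smooth algebra over a perfectoid ring. The groups
in question are the kernel and cokernel of one map between twisted de Rham-Witt
groups. We find this map by cancelling isomorphisms in the Nikolaus-Scholze
description of $\TR$, for all perfectoid bases at once, without running the
homotopy orbits to $\TR$ spectral sequence. We then treat infinite level, where one
formula over $\Oc$ needs a $\limone$ correction, and recover the formula for the
Norm of a de Rham-Witt form.
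\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main computation of \cite{Sul26}, which
expresses representation-graded $\TR$ in terms of de Rham-Witt forms. Throughout,
$R$ is a perfectoid ring and $S$ is the $p$-completion of a smooth $R$-algebra. We
put $A=\mathrm A_{\inf}(R)$, let $\xi$ generate the kernel of $\theta\colon A\to R$,
and set $e_i=\phi^{-i}(\xi)$. The model for the answer is the integer-graded case.

\begin{example}
Hesselholt's theorem says that $\TR^n_*(S)=W_n\Omega^*[\sigma_n]$, where
$W_n\Omega^*$ is the $p$-completed de Rham-Witt complex of $S/R$ and $|\sigma_n|=2$.
Up to a unit, the Restriction map sends $\sigma_n$ to $e_n\sigma_{n-1}$. Thus
$\sigma_n^d$ behaves like a generator of the ideal $e_0^d\cdots e_n^dA$.
\end{example}

\begin{motivation}
Grading by representations lets the exponents of $e_0,\dots,e_n$ vary independently
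and become negative. Decreasing exponents occur in the $K$-theory of truncated
polynomial algebras, and increasing exponents occur in the target of the Norm.
\end{motivation}

\subsection{The contiguous range}

A poly-representation is a sequence of integers $\alpha=(d_0,\dots,d_n)$, with
$n\le\infty$, which records the complex dimensions of the fixed spaces of a virtual
representation. It determines fractional ideals
\[ I^{\alpha(s)}=e_0^{d_0}\cdots e_s^{d_s}A,\qquad I^{\alpha(-1)}=A. \]
As in \cite{Sul26}, $\TR^n_{\alpha,j}$ and $\TR^n_{\alpha-1,j}$ denote the
contributions of $j$-forms to $\TR^n_{\alpha+j}(S)$ and $\TR^n_{\alpha-1+j}(S)$; see
Definition \ref{def:contribution}. We call $\alpha$ \emph{contiguous} if
$\{s\mid d_s\ge0\}$ is an interval $[k,\ell]$.

\begin{theorem}[Contiguous range; {\cite[Theorems 1.15 and 4.12]{Sul26}}]
\label{thm:main}
Let $n\le\infty$, and let $\alpha$ be contiguous with interval $[k,\ell]$, where
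$\ell<\infty$. For every perfectoid ring $R$ there is a natural exact sequence
\begin{equation}\label{eq:main}
0\to\TR^n_{\alpha,j}\to W_\ell\Omega^j\otimes I^{\alpha(\ell)}
\longrightarrow W_{k-1}\Omega^j\otimes I^{\alpha(k-1)}\to\TR^n_{\alpha-1,j}\to0,
\end{equation}
whose middle map is Restriction tensored with the inclusion of fractional ideals. It
yields the following canonical identifications.
\begin{enumerate}
\item[(a)] If $R$ is $p$-torsionfree, then
\[
\TR^n_{\alpha,j}=\Fil^kW_\ell\Omega^j\otimes I^{\alpha(\ell)},\qquad
\TR^n_{\alpha-1,j}=\frac{W_{k-1}\Omega^j}{e_k^{d_k}\cdots e_\ell^{d_\ell}}
\otimes I^{\alpha(k-1)}.
\]
\item[(b)] If $R$ is a perfect $\F_p$-algebra and $D=d_k+\dots+d_\ell$, then
\[
\TR^n_{\alpha,j}=\Fil^{k-D}W_\ell\Omega^j\otimes p^{d_0+\dots+d_\ell}A,\qquad
\TR^n_{\alpha-1,j}=\frac{W_{k-1}\Omega^j}{p^D}\otimes p^{d_0+\dots+d_{k-1}}A.
\]
Part (b) also holds for $\ell=\infty$, with the convention $p^\infty=0$.
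\end{enumerate}
\end{theorem}

\begin{warning}
Theorem 1.15 of \cite{Sul26} further asserts (a) for $\ell=\infty$ when $R=\Oc$ and
$C$ is spherically complete. The resulting infinite product of ideals is evaluated
there when the $d_s$ are eventually constant. In that case we prove the first
formula for all $S$, and the second for $S=\Oc$. The second formula is \emph{false}
for $S=\Oc\langle x\rangle$, because a $\limone$ term survives (Proposition
\ref{prop:OC}). The statement that holds for $\ell=\infty$, for every $R$ and every
sequence $d_s$, is \eqref{eq:limit}.
\end{warning}

The base case $S=R=\F_p$ was studied by Gerhardt \cite{Ger08} and
Angeltveit-Gerhardt \cite{AG11}, the latter using the homotopy orbits to $\TR$
spectral sequence. Sulyma's proof of Theorem \ref{thm:main} follows their method. It
identifies the first page using the motivic filtration, $A\Omega$, and the Cartier
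isomorphism. It then determines every page by induction, once for (a) and once for
(b), and finally solves the extension problems.

We work instead with the two-term complex underlying that spectral sequence. Its
terms can be read off from Hesselholt's theorem, and every term has a partner to
which it is isomorphic, except for the two that appear in \eqref{eq:main}. The only
difference between (a) and (b) is then the torsion in $W_{k-1}\Omega^j$.

The complex comes from the iterated pullback of Nikolaus-Scholze \cite{NS18}. The
closest earlier use of it is by Zhang \cite{Zha26}, who describes all
representation-graded groups of a $p$-torsionfree perfectoid base ring as its kernel
and cokernel; he does not treat smooth algebras. The use of Euler classes to turn
homotopy groups into fractional ideals is Sulyma's \cite{Sul20,Sul26}, and the Thom
classes are Riggenbach's \cite{Rig20}. What we add is the direct computation for
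smooth algebras (Proposition \ref{prop:smooth}) and the reduction to one map.

\subsection{Norms}

The chief application in \cite{Sul26} is an extension of Angeltveit's Norm of Witt
vectors \cite{Ang15} to forms. We deduce the formula for it in Theorem
\ref{thm:norm}, following Sulyma's strategy of comparing ghost components.

\subsection{Overview}

Notation and inputs are collected in \S\ref{sec:notation}. We compute the terms of
the complex in \S\ref{sec:borel} and prove Theorem \ref{thm:main} in
\S\ref{sub:ctg}. The base $\Oc$ is treated in \S\ref{sub:OC}, and Norms in
\S\ref{sec:norms}. Hesselholt's theorem over a perfectoid base is taken as known in
\cite{Sul26}; lacking a reference in that generality, we include the standard
argument in Appendix \ref{app}.

\section{Notation}\label{sec:notation}

We index so that $\TR^n=\THH^{C_{p^n}}$ and $W_n$ has length $n+1$; both are zero
for $n<0$. The Restriction map is $\Res$. We write $x\approx y$ for equality up to a
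unit, and $x^+=\max(x,0)$. Unadorned tensor products are over $A$. Put
$T=\THH(S;\Z_p)$ and $E=\THH(R;\Z_p)$. Working relative to spherical Witt vectors,
as \cite{Sul26} does, gives the same spectra.

\begin{notation}[de Rham-Witt groups]
The $p$-completed Langer-Zink group $W_n\Omega^j$ of $S/R$ is a module over
$W_n(R)=A/e_0\cdots e_n$, and vanishes for large $j$ \cite[\S\S3, 10]{BMS18}. The
maps $\Res$ are $A$-linear and surjective. We let $\Fil^kW_n\Omega^j$ be the kernel
of the map to $W_{k-1}\Omega^j$; for $k\le0$ it is the whole group. We use three
standard facts.
\begin{enumerate}
\item[(W1)] $\Fil^sW_s\Omega^j=V^s\Omega^j+dV^s\Omega^{j-1}$ \cite[\S2]{LZ04}.
\item[(W2)] If $R$ is $p$-torsionfree, so is $W_n\Omega^j$
\cite[Corollary 2.18 and Proposition 1.7]{LZ04}.
\item[(W3)] If $R$ is a perfect $\F_p$-algebra, the kernel of $p^D$ on
$W_{k-1}\Omega^j$ is $\Fil^{k-D}$ \cite[Proposition I.3.4]{Ill79}.
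\end{enumerate}
\end{notation}

\begin{notation}[Poly-representations]
Let $\lambda^m$ be the character of weight $m$ of the circle $\T$. To
$\alpha=(d_0,\dots,d_n)$ we attach the virtual $\T$-representations
\[ \alpha(s)=\sum_{i=0}^s(d_i-d_{i-1})\lambda^{p^{s-i}},\qquad d_{-1}=0. \]
The $C_{p^{s-i}}$-fixed space of $\alpha(s)$ has complex dimension $d_i$, and
$\alpha(s)^{C_p}=\alpha(s-1)$ under $\T/C_p\cong\T$. We set
$\TR^s_{\alpha+q}(S)=\pi_q(\Sigma^{-\alpha(s)}T)^{C_{p^s}}$, and take the homotopy
limit along $\Res$ when $s=\infty$. Let $\alpha+2$ be the sequence $(d_i+1)$. Then
$(\alpha+2)(s)=\alpha(s)+\lambda^{p^s}$, and $\lambda^{p^s}$ is trivial on
$C_{p^s}$, so this is consistent with the grading by $q$.
\end{notation}

\begin{notation}[Isotropy separation]
Put
\[
H^s_{\alpha+q}(S)=\pi_q(\Sigma^{-\alpha(s)}T)^{hC_{p^s}},\qquad
\hH^s_{\alpha+q}(S)=\pi_q(\Sigma^{-\alpha(s)}T)^{tC_{p^s}},
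\]
so that $\hH^0=0$. There are maps $\can\colon H^s\to\hH^s$ and
$\varphi\colon H^{s-1}\to\hH^s$. The geometric fixed points of
$\Sigma^{-\alpha(s)}T$ are bounded below, so the iterated pullback of
\cite[Corollary II.4.7]{NS18} gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\TR^n_{\alpha+q}(S)\to\prod_{s=0}^nH^s_{\alpha+q}(S)
\xrightarrow{\ \partial\ }\prod_{s=0}^n\hH^s_{\alpha+q}(S)
\to\TR^n_{\alpha+q-1}(S)\to\cdots
\end{equation}
for $n\le\infty$, where $(\partial x)_s=\can(x_s)-\varphi(x_{s-1})$ and $x_{-1}=0$.
The ring $\TR^s_*(S)$ acts on $H^s$, on $\hH^s$ and on $\hH^{s+1}$, and both $\can$
and $\varphi$ are linear for these actions. The action on $\hH^s$ factors through
$\Res$.
\end{notation}

Our topological inputs are all integer-graded.

\begin{theorem}[{\cite[Theorem 6.1, Propositions 6.2 and 6.3]{BMS19}}]\label{thm:bms}
We have $\pi_*E=R[\sigma]$, $\TCm_*(R)=A[\sigma,t]/(\sigma t-\xi)$ and
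$\TP_*(R)=A[t^{\pm1}]$, with $|\sigma|=2$ and $|t|=-2$. The map $\can$ inverts $t$.
The Frobenius $\varphi$ equals $\phi$ on $A$, and $\varphi(t)\approx\phi(\xi)t$.
\end{theorem}

\begin{theorem}[Appendix \ref{app}]\label{thm:hess}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Hesselholt's theorem.)} There is a natural ring map
$W_n\Omega^*\to\TR^n_*(S)$, compatible with $\Res$, $F$, $V$ and $d$, which induces
an isomorphism $W_n\Omega^*\otimes\TR^n_*(R)\cong\TR^n_*(S)$.
\item[(b)] \emph{(Segal conjecture.)} The map $\TR^{s-1}_q(S)\to\hH^s_q(S)$ is
bijective for large $q$.
\end{enumerate}
\end{theorem}

\section{Homotopy fixed points and Tate spectra}\label{sec:borel}

In this section we compute the terms of \eqref{eq:les}, first for $R$ and then for
$S$. Contiguity plays no role yet.

\subsection{The perfectoid base}

\begin{lemma}\label{lem:base}
The groups $H^s_{\alpha+q}(R)$ and $\hH^s_{\alpha+q}(R)$ vanish for odd $q$. There
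are natural identifications of $W_s(R)$-modules
\[
\hH^s_\alpha(R)=W_{s-1}(R)\otimes I^{\alpha(s-1)},\qquad
H^s_\alpha(R)=\begin{cases}
W_s(R)\otimes I^{\alpha(s)}&d_s\ge0,\\
W_{s-1}(R)\otimes I^{\alpha(s-1)}&d_s<0.
\end{cases}
\]
They are multiplicative, and under them $\can$ and $\varphi$ are induced by
inclusions of fractional ideals.
\end{lemma}

\begin{proof}
Since $E$ is even, there are invertible Thom classes $u_m\in\TCm_{2-\lambda^m}(R)$
\cite[Proposition 4.2]{Rig20}. Let $a_m$ be the Euler class of $\lambda^m$, and put
$t_m=a_mu_m^{-1}$. The cofiber sequence
\begin{equation}\label{eq:cell}
\T/C_{m+}\to S^0\to S^{\lambda^m}
\end{equation}
for $m=1$, together with $\pi_{-2}E=0$, shows that $t_1\approx t$. The Frobenius
takes $a_m$ to $a_{pm}$ and units to units, so $t_{pm}\approx\varphi(t_m)$. By
induction,
\[ t_{p^r}\approx\phi(\xi)\cdots\phi^r(\xi)\,t. \]

In particular the $a_{p^r}$ are non-zerodivisors. Let $a_{\alpha(s)}$ be the monomial
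in these classes and their inverses of degree $-\alpha(s)$. The map
$x\mapsto\phi^{-s}(a_{\alpha(s)}x)$ embeds $\TP_{\alpha(s)}(R)$ in the total fraction
ring of $A$. The formula for $t_{p^r}$ gives its image, and
$\TCm_{2d}=\xi^{d^+}\TP_{2d}$ gives the image of $\TCm$:
\[
\TP_{\alpha(s)}(R)=I^{\alpha(s-1)},\qquad
\TCm_{\alpha(s)}(R)=e_s^{d_s^+}I^{\alpha(s-1)}.
\]
These embeddings involve no choices. They turn products into products, and they turn
$\can$ and the Euler classes into inclusions. The Frobenius
$\TCm_{\alpha(s-1)}\to\TP_{\alpha(s)}$ also becomes an inclusion, since it takes
$a_{\alpha(s-1)}$ to $a_{\alpha(s)}$ and equals $\phi$ on $A$.

Now apply \eqref{eq:cell} with $m=p^s$. The odd groups vanish, and $H^s_\alpha(R)$
and $\hH^s_\alpha(R)$ are the quotients of the two ideals above by the corresponding
ideals for $\alpha+2$. As $W_s(R)=A/e_0\cdots e_s$, these are the stated groups.

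Finally, we compare the two actions of $A$: the one just used, through $\phi^s$, and
the one through $W_s(R)=\TR^s_0(R)$. Both come from ring maps $A\to H^s_0(R)$ lifting
$\theta\phi^s\colon A\to R$. The ring $H^s_0(R)$ is $p$-complete, and the kernel of
$H^s_0(R)\to R$ is nilpotent modulo $p$. Since $A/p$ is perfect, the two lifts agree.
\end{proof}

If all $d_i\ge0$, then every $\varphi$ in Lemma \ref{lem:base} is bijective, so
\eqref{eq:les} gives
\begin{equation}\label{eq:effective}
\TR^s_\alpha(R)=H^s_\alpha(R)=\hH^{s+1}_\alpha(R)=W_s(R)\otimes I^{\alpha(s)},
\qquad\TR^s_{\alpha-1}(R)=0.
\end{equation}
In particular $\TR^s_*(R)=W_s(R)[\sigma_s]$, where $\sigma_s$ is the image of
$\sigma\in\TCm_2(R)$, and $\sigma_s$ becomes a unit in $\hH^{s+1}_*(R)$.

\subsection{Smooth algebras}

Define subgroups
\[
H^s_{\alpha,j}=W_s\Omega^j\cdot H^s_\alpha(R)\subset H^s_{\alpha+j}(S),\qquad
\hH^s_{\alpha,j}=W_s\Omega^j\cdot\hH^s_\alpha(R)\subset\hH^s_{\alpha+j}(S).
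\]

\begin{proposition}\label{prop:smooth}
Multiplication induces identifications
\[
\hH^s_{\alpha,j}=W_{s-1}\Omega^j\otimes I^{\alpha(s-1)},\qquad
H^s_{\alpha,j}=\begin{cases}
W_s\Omega^j\otimes I^{\alpha(s)}&d_s\ge0,\\
W_{s-1}\Omega^j\otimes I^{\alpha(s-1)}&d_s<0.
\end{cases}
\]
Moreover $H^s_{\alpha+q}(S)=\bigoplus_{j\equiv q\,(2)}H^s_{\alpha+q-j,j}$, and
likewise for $\hH^s$.
\end{proposition}

\begin{proof}
Multiplying by Thom classes reduces us to integer degrees. By Lemma \ref{lem:base},
what we must show is
\[
\hH^s_*(S)=W_{s-1}\Omega^*[\sigma_{s-1}^{\pm1}],\qquad
H^s_*(S)=W_s\Omega^*[\sigma_s]\oplus\bigoplus_{i>0}W_{s-1}\Omega^*\,t^i.
\]
The first formula follows from Theorem \ref{thm:hess}, because $\sigma_{s-1}$ acts
invertibly on $\hH^s_*(S)$.

For the second, note first that $t\in H^s_{-2}(R)$ kills $\Fil^sW_s\Omega^*$. Indeed,
$F^st\in\pi_{-2}E=0$ and $dt\in H^s_{-1}(R)=0$, so
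\[ t\,V^s\omega=V^s(F^st\cdot\omega)=0,\qquad t\,dV^s\omega=d(t\,V^s\omega)=0, \]
and (W1) applies. Multiplication therefore defines a map from
$Y=\bigoplus_{i>0}W_{s-1}\Omega^*t^i$ to $H^s_*(S)$. Consider the cartesian square
\[
\begin{array}{ccc}
\TR^s(S)&\longrightarrow&\TR^{s-1}(S)\\
\downarrow&&\downarrow\\
T^{hC_{p^s}}&\longrightarrow&T^{tC_{p^s}}.
\end{array}
\]
By the first formula, the common cofiber of the vertical maps has homotopy groups
$\bigoplus_{i>0}W_{s-1}\Omega^*\sigma_{s-1}^{-i}$. Since
$\can(t)\approx\sigma_{s-1}^{-1}$, the group $Y$ maps isomorphically onto these.
Hence the long exact sequence of the left column splits, and
$H^s_*(S)=\TR^s_*(S)\oplus Y$. Theorem \ref{thm:hess}(a) finishes the proof.
\end{proof}

\section{$\RO(G)$-graded $\TR$ of smooth algebras}\label{sec:TR}

The map $\partial$ is linear over forms and natural for $R\to S$. It therefore
respects the decompositions of Proposition \ref{prop:smooth}, and is determined by
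Lemma \ref{lem:base}.

\begin{definition}\label{def:contribution}
Let $\TR^n_{\alpha,j}$ be the kernel, and $\TR^n_{\alpha-1,j}$ the cokernel, of
\begin{equation}\label{eq:complex}
\partial\colon\prod_{s=0}^nH^s_{\alpha,j}\longrightarrow\prod_{s=0}^n\hH^s_{\alpha,j}.
\end{equation}
\end{definition}

Filtering \eqref{eq:complex} by $s$ gives the $j$-form part of the homotopy orbits to
$\TR$ spectral sequence, so these are the groups computed in \cite[\S4.2]{Sul26}. By
\eqref{eq:les}, they assemble into a natural exact sequence
\begin{equation}\label{eq:assemble}
0\to\bigoplus_{j\not\equiv q\,(2)}\TR^n_{\alpha+q-j,j}\to\TR^n_{\alpha+q}(S)\to
\bigoplus_{j\equiv q\,(2)}\TR^n_{\alpha+q-j,j}\to0.
\end{equation}
We neither use nor assert a splitting of it.

\subsection{Contiguous range}\label{sub:ctg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We allow $\ell\le\infty$. Put $M_s=W_s\Omega^j\otimes I^{\alpha(s)}$. For
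$s\in[k,\ell]$, let $\rho\colon M_s\to M_{s-1}$ be $\Res$ tensored with the
inclusion. By \S\ref{sec:borel} we have $\hH^s_{\alpha,j}=M_{s-1}$ for all $s$, and:
\begin{itemize}
\item for $s\notin[k,\ell]$, the map $\can$ out of $H^s_{\alpha,j}$ is bijective;
\item for $s\in[k,\ell]$, we have $H^s_{\alpha,j}=M_s$, the map $\can$ out of it is
$\rho$, and the map $\varphi$ out of it is the identity.
\end{itemize}
In \eqref{eq:complex}, the factors with $s>\ell$ form a subcomplex and those with
$s<k$ form a quotient complex. In each, $\partial$ is triangular with bijective
diagonal entries, so both are acyclic. What remains is
\[
\prod_{s=k}^\ell M_s\to\prod_{s=k}^\ell M_{s-1},\qquad
x\mapsto(\rho x_k,\ \rho x_{k+1}-x_k,\ \rho x_{k+2}-x_{k+1},\ \dots).
\]
Without its first coordinate, this is the usual complex computing $\lim$ and
$\limone$ of the tower $(M_s)_{k\le s\le\ell}$. We obtain an exact sequence
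\begin{equation}\label{eq:limit}
0\to\TR^n_{\alpha,j}\to\lim M_s\to M_{k-1}\to\TR^n_{\alpha-1,j}\to\limone M_s\to0.
\end{equation}
For $\ell<\infty$, this is \eqref{eq:main}.

In terms of generators of the ideals, the middle map of \eqref{eq:main} is the
surjection $W_\ell\Omega^j\to W_{k-1}\Omega^j$ followed by multiplication by
$\varepsilon=e_k^{d_k}\cdots e_\ell^{d_\ell}$. This gives the cokernels in (a) and
(b). The kernel is the preimage of the $\varepsilon$-torsion in $W_{k-1}\Omega^j$.

In (b) we have $\varepsilon\approx p^D$, and (W3) applies. In (a) it suffices, by
(W2), to show that $\varepsilon$ divides a power of $p$ in $A/e_0\cdots e_{k-1}$.
Write $\xi=[z]+pv$ with $v$ a unit. For $r>0$,
\[ \phi^r(\xi)\equiv(-pv)^{p^r}+p\,\phi^r(v)\approx p\pmod\xi. \]
Hence $p\in(e_i,e_{i'})$ whenever $i\ne i'$, which proves the claim.

Finally let $\ell=\infty$. If $d_s=0$ for large $s$, the tower is eventually
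surjective. Then $\limone M_s=0$, and the preceding two paragraphs apply with
$W_\infty\Omega^j=\lim W_s\Omega^j$, in both (a) and (b). The remaining case of (b)
is $D=\infty$. There $p^{s+1}M_s=0$, so the tower is pro-zero, and \eqref{eq:limit}
gives $\TR^\infty_{\alpha,j}=0$ and $\TR^\infty_{\alpha-1,j}=M_{k-1}$, as stated.
\end{proof}

\begin{remark}[Canonical identifications]\label{rmk:canonical}
In \cite{Sul26}, ``canonical'' means that the structure maps are identified along
with the groups. By construction, on the terms of \eqref{eq:complex} the Euler
classes act by inclusions of fractional ideals, $\Res$ is the projection, and
products are the products of forms and of ideals.

For $F$, take $n$ finite and choose $\xi$ with image $V(1)$ in $W_n(R)$. Then $F$
goes from degree $\alpha$ to degree $\alpha'=(d_1,\dots,d_n)$, and
\[ F(\omega\otimes f)=F\omega\otimes\phi(f)\phi(\xi)^{-d_0}. \]
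This is clear when $d_0=0$, since then $\alpha(s)=\alpha'(s-1)$. By multiplicativity
it remains to treat the unit $x=1\otimes\xi$ in degree $(1,0,\dots,0)$. The degree
$p$ map $S^{\lambda^{p^{s-1}}}\to S^{\lambda^{p^s}}$ carries $x$ to $\xi=V(1)$, so
$pFx=p$. Thus $Fx=1$ when $R$ is $p$-torsionfree. The general case follows because
every perfectoid ring is a quotient of a $p$-torsionfree one \cite[\S2.1]{CS24}. The
Verschiebung is then given by $V(\omega\cdot Fx)=V\omega\cdot x$ for $x$ defined over
$R$. In particular, it preserves the form degree.
\end{remark}

\subsection{Infinite level over $\Oc$}\label{sub:OC}

Let $C$ be a perfectoid field of characteristic zero containing all $p$-power roots
of unity, and let $R=\Oc$. Put $\mu=[(1,\zeta_p,\zeta_{p^2},\dots)]-1$ and
$\xi=\mu/\phi^{-1}(\mu)$. Suppose that $\ell=\infty$, and that $d_s=d>0$ for all
$s>s_0$, where $s_0\ge k$. The infinite product of ideals is then
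$J=\phi^{-s_0-1}(\mu)^dI^{\alpha(s_0)}$.

\begin{proposition}\label{prop:OC}
We have $\TR^\infty_{\alpha,j}=\Fil^kW_\infty\Omega^j\otimes J$, and there is an
exact sequence
\[
0\to W_{k-1}\Omega^j\otimes\bigl(I^{\alpha(k-1)}/J\bigr)\to\TR^\infty_{\alpha-1,j}
\to\limone M_s\to0.
\]
The last term vanishes if $S=\Oc$ and $C$ is spherically complete. It is nonzero if
$S=\Oc\langle x\rangle$ and $j=0$.
\end{proposition}

\begin{proof}
We compute the derived limit of the $M_s$ from the double tower
$W_m\Omega^j\otimes I^{\alpha(s)}$, first in $s$ and then in $m\ge s_0$. Put
$L=W_m\Omega^j$, $c_s=(e_{m+1}\cdots e_s)^d$ and $c=\phi^{-m-1}(\mu)^d$. Each $c_s$
divides $c$. Also $c$ divides a power of $p$ in $W_m(R)$, since it is nonzero in
$A/e_i\cong\Oc$ for each $i\le m$. By (W2), the tower in $s$ is the descending chain
$(c_sL)$. We claim that
\begin{equation}\label{eq:intersection}
L/c\to\textstyle\prod_sL/c_s\quad\text{is injective.}
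\end{equation}
Granting this, $\lim M_s=W_\infty\Omega^j\otimes J$, and the first sentence of the
proposition follows from \eqref{eq:limit} as in \S\ref{sub:ctg}.

Property \eqref{eq:intersection} holds for $L=A/e_i$, where the valuations of the
$c_s$ converge to that of $c$. It passes to extensions of $p$-torsionfree modules,
so it holds for $L=A/e_v\cdots e_m$. For $L=W_m\Omega^j$ it is Zariski local and
depends only on $L/p^r$ for a large $r$. So we may assume that $S$ is the completion
of an algebra $B$ \'etale over a torus $P$, and use the facts (T) and (E) recalled in
Appendix \ref{app}.

Let $\Lambda=W_m(R)/p^r$, and map $Q=\Lambda[x_1^{\pm1},\dots,x_h^{\pm1}]$ to
$W_m(P)/p^r$ by $x_i\mapsto[x_i]$. The units $[x_i]$ translate the weights, so by
(T) the module $W_m\Omega^j_{P/R}/p^r$ is a direct sum of modules
$Q/e_v\cdots e_m$. Both $Q$ and $W_m(P)/p^r$ are nilpotent thickenings of $P/p$.
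Hence, by (E), $L/p^r$ is a direct sum of modules $Q'/e_v\cdots e_m$, where $Q'$ is
the \'etale $Q$-algebra lifting $B/p$. The maximal ideal of the local ring $\Lambda$
is nil, so the smooth $\Lambda$-algebra $Q'$ is defined over an Artinian local
subring, and is therefore a free $\Lambda$-module. This proves
\eqref{eq:intersection}.

Next, $\limone c_sL=\coker(L\to\lim L/c_s)$. If $C$ is spherically complete, this
vanishes for $L=\Oc$, and so for the iterated extension $L=W_m(\Oc)$. The remaining
tower in $m$ is surjective, so $\limone M_s=0$ when $S=\Oc$.

Finally let $S=\Oc\langle x\rangle$ and $j=0$. The tower $M_s$ surjects onto
$S\otimes I^{\alpha(s)}\cong b_sS$, where $b_s=\theta(e_{s_0+1}\cdots e_s)^d$. So
$\limone M_s$ surjects onto $\coker(S\to\lim S/b_s)$. The series
$\sum_{s>s_0}b_sx^s$ defines an element of $\lim S/b_s$. In any preimage in $S$, the
coefficient of $x^s$ would have absolute value $|b_s|$. These values are bounded away
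from zero, so there is no preimage.
\end{proof}

For instance, $\alpha=(1,1,\dots)$ has $k=0$, so the second formula of Theorem
\ref{thm:main}(a) would give zero. But $\TR^\infty_{\alpha-1,0}$ is nonzero for
$S=\Oc\langle x\rangle$.

\section{Norms}\label{sec:norms}

Let $j>0$, and assume that $p$ is odd or $j$ is even. As a genuine commutative ring
\cite{ABGHLM}, $T$ has Norms $N^m\colon\TR^n_j(S)\to\TR^{n+m}_{\ind j}(S)$. Here
$\ind j=j+\gamma_m$ for a complex representation $\gamma_m$ with dimension sequence
\[ d_i=j\,(p^{\min(i,m)}-1)/2. \]
Power maps of degree prime to $p$ identify the sphere of $\gamma_m$ with that of the
corresponding poly-representation; the prismatic factorials of \cite{Sul26} keep
track of these maps. For $0\le r\le m$, the degree $\ind j-p^rj$ is contiguous with
interval $[r,n+m]$. Thus Theorem \ref{thm:main} computes the contribution of
$p^rj$-forms to the target, which is a twist of $\Fil^rW_{n+m}\Omega^{p^rj}$ when $R$
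is $p$-torsionfree. We determine the image of $N^m\omega$ in the right-hand term of
\eqref{eq:assemble}, where these contributions lie.

Write $w_s=F^s\Res^{n+m-s}$ for the ghost components at level $n+m$, and similarly
at other levels. Put $y_0=1$.

\begin{lemma}\label{lem:y}
Let $R$ be $p$-torsionfree and $m>0$. There is a class
$y_m\in\TR^{n+m}_{\gamma_m}(R)$ with ghost components $(p^{mj},0,\dots,0)$. It
vanishes under every map from $R$ to a perfect $\F_p$-algebra.
\end{lemma}

\begin{proof}
With $\xi=[z]+pv$ as before, $\theta([z])\approx p$ and
$\theta(e_i)\approx\theta([z^{1/p^i}])$ for $i\ge1$. We have
$\sum_{i\ge1}d_ip^{-i}=mj/2$ and $\sum_{i\ge1}p^{-i}\le mj/2$, so the number
$\nu=mj-\sum_{i=1}^{n+m}(d_i+1)p^{-i}$ is positive. Using \eqref{eq:effective}, let
$y_m$ be a suitable unit multiple of
\[ [z^\nu]\,e_1\cdots e_{n+m}\otimes e_1^{d_1}\cdots e_{n+m}^{d_{n+m}}. \]
The choice of $\nu$ gives $w_0y_m=p^{mj}$. For $s>0$, the factor $e_s$ is killed by
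$w_s=\theta\phi^s$. In a perfect $\F_p$-algebra, $z$ maps to zero.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 5.7]{Sul26}}]\label{thm:norm}
Let $\omega\in W_n\Omega^j$, and denote its lifts to higher levels also by $\omega$.
In the right-hand term of \eqref{eq:assemble},
\[
N^m\omega=\sum_{r=0}^mV^r\Bigl(y_{m-r}^{p^r}\,\frac{\omega^{p^r}}{p^r}\Bigr),
\]
and the $r$th summand has form degree $p^rj$. If $R$ has $p$-torsion, the summands
are computed after lifting to a $p$-torsionfree base. If $R$ is a perfect
$\F_p$-algebra, then $N^m\omega=V^m(\omega^{p^m}/p^m)$, which is zero for odd $j$
and $m>0$.
\end{theorem}

For $m=1$, this is Sulyma's formula $N\omega=(p-V(1))\psi^p(\omega)/p+V(\omega^p/p)$,
with $y_1\omega$ as the first term.

\begin{proof}
Choose a surjection onto $R$ from a $p$-torsionfree perfectoid ring, and a
surjection onto $S$ from a completed polynomial algebra over that ring. Forms lift,
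so by naturality we may assume that $R$ is $p$-torsionfree. Modulo $p^r$, the form
$\omega$ is a sum of square-zero elements $a\,db_1\cdots db_j$. Hence
$\omega^{p^r}$ is divisible by $p^r$, uniquely by (W2). For odd $j$ and $r>0$ it is
zero.

The ghost map is injective after inverting $p$, and the right-hand term of
\eqref{eq:assemble} is $p$-torsionfree by (W2). So it suffices to compare ghost
components. The double coset formula for geometric fixed points of a norm gives
\[
w_sN^m\omega=\begin{cases}
(\psi^{p^{m-s}}w_0\omega)^{p^s}&s\le m,\\
(w_{s-m}\omega)^{p^m}&s\ge m.
\end{cases}
\]
Here $\psi^a$ is the endomorphism of $T=S\otimes\T$ induced by the $a$-fold cover of
$\T$. It is an $S$-algebra map with $\psi^a(dx)=a\,dx$, so it is multiplication by
$a^j$ on $\Omega^j$.

On the other side, $w_sV^r$ is $p^rw_{s-r}$ for $s\ge r$ and zero for $s<r$. So for
$r<m$, the only nonzero ghost component of the $r$th summand is
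$(p^{(m-r)j}w_0\omega)^{p^r}$, at $s=r$. The last summand supplies the components
with $s\ge m$. This proves the formula. The form degrees are given by Remark
\ref{rmk:canonical}, and the last assertion follows from Lemma \ref{lem:y}.
\end{proof}

\appendix
\section{The integer-graded inputs}\label{app}

Over a perfect field, Theorem \ref{thm:hess}(a) is \cite[Theorem B]{Hes96}, and we
adapt that proof. Let $S$ be the completion of the smooth $R$-algebra $B$, and let
$P=R[x_1^{\pm1},\dots,x_h^{\pm1}]$. We use the following published results.
\begin{enumerate}
\item[(T)] The uncompleted group $W_n\Omega^j_{P/R}$ is graded by weights in
$\Z[1/p]^h$. The part whose weight has denominator $p^v$ is free of rank
$\binom hj$ over $V^vW_{n-v}(R)\cong A/e_v\cdots e_n$ \cite[Theorem 10.12]{BMS18}.
\item[(F)] For a ring $B'$, every class in $\TR^n_*(B'[x^{\pm1}];\Z_p)$ is uniquely a
$p$-adically convergent sum of terms $a[x]^i+b[x]^id\log[x]$ with $i\in\Z$, and terms
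$V^s(a[x]^i)+dV^s(b[x]^i)$ with $1\le s\le n$ and $p\nmid i$. The coefficients lie
in $\TR^n_*(B';\Z_p)$ and $\TR^{n-s}_*(B';\Z_p)$ respectively
\cite[Theorem 2]{Hes09}. We use this only when the coefficient groups have bounded
$p$-torsion.
\item[(E)] If $P\to B$ is \'etale, so is $W_n(P)\to W_n(B)$. The uncompleted groups
$W_n\Omega^j_{B/R}$ and $\TR^n_q(B)$ are the base changes of those of $P$ along this
map \cite[\S10]{BMS18}, \cite[\S6.2]{HM04}.
\end{enumerate}
Perfectoid rings have bounded $p$-torsion. Hence so do all groups completed below,
and derived and classical $p$-completion agree on them.

\begin{proof}[Proof of Theorem \ref{thm:hess}(a)]
By \eqref{eq:effective}, $\TR^n_1(R)=0$. So the Hopf map acts as zero on
$\TR^n_*(S)$, and $d$ is $W_n(R)$-linear. The relations recalled in
\cite[\S1]{Hes09} then become the axioms of an $F$-$V$-procomplex, and the universal
property of \cite{LZ04} gives the map. For $p=2$ one also needs $(db)^2=0$ for Witt
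vectors $b$. By additivity we may take $b=V^i[x]$, and then $(db)^2=dV^iFd[x]$. This
vanishes for $i=0$ because $dF=2Fd$, and for $i>0$ because $VFd[x]=d(V(1)[x])$ and
$Vd=2dV$.

Suppose $B=P$. Applying (F) $h$ times shows that $\TR^n_*(S)$ is a completed sum over
the same weights as in (T). The part whose weight has denominator $p^v$ is
$\TR^{n-v}_*(R)\otimes_\Z\bigwedge^*\Z^h$, and is spanned by classes built from
$\TR^\bullet_*(R)$ and the $[x_i]^{\pm1}$ using products, $V$ and $d$. As
$F\sigma_n=\sigma_{n-1}$ and $d\sigma_n=0$, powers of $\sigma$ can be moved outside
$V$ and $d$. So in each weight and degree, our map is a surjection between free
$A/e_v\cdots e_n$-modules of the same finite rank. It is therefore bijective.

If $B$ is \'etale over $P$, then by (E) both sides are obtained from the case of $P$
by completed base change along $W_n(P)\to W_n(B)$. A general $B$ has a finite cover
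by principal opens that are \'etale over tori. The augmented \v Cech complex of
$W_n\Omega^j$ for this cover is exact, and stays exact after completion. Zariski
descent for $\TR^n$ now gives the result.
\end{proof}

Part (b) is known, see \cite[\S5]{Mat21} and \cite{Tsa98}. It also follows from (a).

\begin{proof}[Proof of Theorem \ref{thm:hess}(b)]
Let $G=C_{p^s}$ with $s\ge1$. By \eqref{eq:effective}, $\TR^s_{2-\lambda}(R)$ has a
generator $u$ which is a unit on underlying spectra and satisfies
$\Res u\approx\sigma_{s-1}$ and $a_1\sigma_s\approx e_su$. Let $T'=T[u^{-1}]$. The
cofiber of $T^G\to(T')^G$ equals that of
$\TR^{s-1}(S)\to\TR^{s-1}(S)[\sigma_{s-1}^{-1}]$, which is bounded above by (a).

The fiber of $(T')^G\to(T')^{hG}=T^{hG}$ is the limit of the spectra
$(\Sigma^{-i\lambda}T')^G$ along $a_1$. On $\pi_q$, this is the tower of groups
$\pi_{q+2i}(T')^G$ along $a_1u^{-1}$. For large $i$ these groups are
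$\TR^s_{q+2i}(S)$, and by (a) they are identified with each other by $\sigma_s$. The
transition map is then a unit times $e_s$. The groups are $p$-complete, and $e_s$ is
nilpotent in $W_s(R)/p$, so $\lim$ and $\limone$ vanish. Thus $T^G\to T^{hG}$ is an
isomorphism on homotopy groups in large degrees. By isotropy separation, so is
$\TR^{s-1}(S)\to T^{tG}$.
\end{proof}

\end{document}
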